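# Completing the convergence classification for hedonic games with resent and appreciation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boehmer, Bullinger and Kerkmann studied coalition formation in which agents resent those who leave them or appreciate those who join them. Their classification of convergent dynamics in additively separable and modified fractional hedonic games has ten open cases. We settle all ten: each admits an infinite execution. In particular, Nash dynamics can cycle with four resentful agents in an additively separable game, and four is the minimum. We also extend their convergence theorem for individually rational Nash dynamics to joint deviations, prove almost sure convergence of random resentful dynamics, and answer three more of their questions.

## 1. Model and results

### Model

We use the model of Boehmer, Bullinger and Kerkmann [1]. Each of finitely many agents $i$ has a valuation $u_i(j)\in\mathbb Q$ for every other agent $j$. Her utility $A_i(C,u_i)$ for a coalition $C\ni i$ depends only on $C$ and on her valuations for its other members.

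In an *additively separable hedonic game* (ASHG) [2], utility is the sum of these valuations. In a *modified fractional hedonic game* (MFHG) [3], it is their mean. In both, being alone has utility $0$.

Given a partition of the agents, a single agent may move to another coalition or become a singleton. The move is

- an **NS** (Nash) deviation if she strictly gains;
- an **IS** (individual) deviation if, in addition, nobody she joins loses;
- a **CNS** (contractual Nash) deviation if she strictly gains and nobody she leaves loses.

A group may also leave its coalitions and form a new one. This is a **CS** (core) deviation if all its members strictly gain. It is an **SCS** (strict core) deviation if none loses and at least one strictly gains. A deviation is *individually rational* (IR) if each deviator weakly prefers her new coalition to being alone.

Valuations are updated after each deviation.

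- **Resent.** Every non-deviator lowers by $1$ her valuation for each deviator who left her.
- **Appreciation.** Every agent raises by $1$ her valuation for a deviator who joined her. In a group deviation, all members raise their valuations for one another by $1$.

A dynamics *converges* if every execution is finite, for all initial valuations and partitions. Otherwise it *cycles*.

We need three axioms from [1].

- *Aversion to enemies:* removing a negatively valued agent from $i$'s coalition never hurts $i$.
- *Enemy monotonicity:* lowering a negative valuation never raises a utility.
- *Enemy domination:* for all $u_i$ and $j\ne i$ there is a $c$ such that, whenever $u_i'\le u_i$ and $u_i'(j)\le c$, every coalition with $j$ is worse for $i$ under $u_i'$ than being alone.

### Previous results

The best previous results are in [1]. Theorem numbers and open questions refer to its arXiv version, which is the text I compared against.

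Under resent, SCS, CS and IS dynamics converge given aversion to enemies and enemy monotonicity (Theorem 3.1). This covers ASHGs. Restricted to IR deviations, they also converge in MFHGs (Theorem 3.2). IR Nash dynamics converge given enemy domination (Theorem 3.3), while unrestricted Nash dynamics cycle in a six-agent MFHG (Theorem 3.4).

Under appreciation, CS dynamics cycle in both classes, CNS dynamics converge in ASHGs, and NS dynamics cycle in MFHGs (Section 4).

The other ten cases were left open, and I know of no later resolution. Related work on deviation dynamics, such as [4, 5], concerns fixed valuations.

### New results

**Theorem 1.** *The dynamics cycles in all ten open cases. The complete classification is as follows, where ✓ means convergence and ✗ means cycling. The new entries are those with a number, which is the number of agents in our example.*

| | SCS | CS | IS | CNS | NS |
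|---|---|---|---|---|---|
| ASHG, resent | ✓ | ✓ | ✓ | **✗ (4)** | **✗ (4)** |
| ASHG, appreciation | ✗ | ✗ | **✗ (5)** | ✓ | **✗ (5)** |
| MFHG, resent | **✗ (15)** | **✗ (15)** | **✗ (15)** | **✗ (4)** | ✗ |
| MFHG, appreciation | ✗ | ✗ | **✗ (10)** | **✗ (45)** | ✗ |

*The number four is optimal. The new examples for appreciation use only IR deviations.*

In a *joint deviation*, a nonempty set $S$ leaves its coalitions and forms $S\cup D$. Here $D$ is empty or equals $X\setminus S$ for a current coalition $X$. No member of $S$ may lose, and at least one must strictly gain. The members of $D$ are not asked. All five kinds of deviation are special cases.

**Theorem 2.** *Let the agents be resentful.*

*(a) Given enemy domination, every sequence of IR joint deviations is finite.*

*(b) Fix an ASHG or MFHG and any of the five dynamics, with no IR restriction. Suppose that, conditional on the history, each available deviation is chosen with probability at least a fixed $p>0$. Then the expected number of steps is finite.*

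Part (a) extends Theorem 3.3 of [1]. Part (b) covers the uniformly random resentful dynamics simulated there. The last theorem answers questions from Sections 3.1, 5.2 and 8 of [1].

**Theorem 3.**

*(a) Enemy monotonicity cannot be dropped from Theorem 3.1 of [1]: resentful SCS dynamics can cycle under aversion to enemies.*

*(b) CS dynamics, and hence SCS dynamics, can cycle in ASHGs under deviator-resent, where each deviator lowers by $1$ her valuation for everyone she leaves.*

*(c) IR CS dynamics can cycle in ASHGs and MFHGs when resent and appreciation are both applied.*

We use three ideas from [1]. The first is to balance a cycle so that valuations drift equally. The second is to reverse a cycle to pass from resent to appreciation. The third is that every infinite execution has a *recurrent tail*, in which every step that occurs does so infinitely often. Here a step consists of the deviators and the partitions before and after.

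The main new device is a *detour*: an agent joins a coalition and leaves it again at once. This changes valuations without changing where she ends up, so it can balance a cycle that resent or appreciation would otherwise destroy.

## 2. Four resentful agents

Let the agents be $\mathbb Z_4$, with

$$u_i(i+1)=-4,\qquad u_i(i+2)=-2.5,\qquad u_i(i+3)=-2,$$

except that $u_0(2)=-1.5$. Start from $\{0,1\},\{2\},\{3\}$. In each step below, one member of the unique pair leaves it and joins a singleton. The last column is used only in Section 3.

| Step | Mover | Leaves | Joins | Old utility | New utility | Rooms |
|---|---|---|---|---|---|---|
| 1 | 0 | 1 | 3 | −4 | −2 | A→B |
| 2 | 0 | 3 | 2 | −2 | −1.5 | B→C |
| 3 | 2 | 0 | 1 | −2.5 | −2 | C→A |
| 4 | 1 | 2 | 0 | −4 | −3 | A→C |
| 5 | 1 | 0 | 3 | −3 | −2.5 | C→B |
| 6 | 3 | 1 | 2 | −2.5 | −2 | B→A |
| 7 | 2 | 3 | 1 | −4 | −3 | A→B |
| 8 | 2 | 1 | 0 | −3 | −2.5 | B→C |
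| 9 | 0 | 2 | 3 | −2.5 | −2 | C→A |
| 10 | 3 | 0 | 2 | −5 | −3 | A→C |
| 11 | 3 | 2 | 1 | −3 | −2.5 | C→B |
| 12 | 1 | 3 | 0 | −3.5 | −3 | B→A |

The utilities include all earlier updates. Every mover strictly gains. So does the agent she leaves, whose utility rises from a negative number to $0$. Hence all steps are CNS deviations, in both the ASHG and the MFHG.

After twelve steps the partition is restored, and each agent has left each other agent exactly once. Every valuation has therefore dropped by exactly $1$. All the inequalities persist, so the sequence can be repeated forever. This proves the three entries marked (4).

**Three agents do not suffice.** Suppose three resentful agents $i,j,k$ have an infinite NS execution in an ASHG or MFHG, and pass to a recurrent tail. A move does not change the mover's valuations, so she cannot immediately undo it.

Suppose $k$ joins $\{i,j\}$. Then $u_k(i)+u_k(j)>0$ infinitely often, so neither $i$ nor $j$ ever leaves $k$. The next step would have to be $k$ undoing her move. Thus the grand coalition never forms. The same argument rules out two agents.

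Suppose the partition into singletons occurs, and $k$ then joins $j$. Since $u_k(j)>0$ infinitely often, $j$ never leaves $k$. Each time, the next step must therefore be $k$ moving to $i$, with $u_k(i)>u_k(j)>0$. So $i$ never leaves $k$ either. Now $k$ has no improving move and no further step is possible, a contradiction.

Hence there is always one pair and one singleton. After $i$ moves from $j$ to $k$, agent $k$ must move from $i$ to $j$, then $j$ from $k$ to $i$, and so on. Thus $u_i(k)\to-\infty$ while $u_i(j)$ stays constant. Eventually $i$'s move is not improving, a contradiction. ∎

## 3. IS dynamics under appreciation

Reversing the cycle above is not enough. Reversed step 9 needs $u_0(2)>u_0(3)$ and reversed step 2 needs the opposite, yet of these two valuations only $u_0(2)$ rises in between. We add stationary agents to create slack.

Call the four agents *guests* and place them in three rooms. Initially $0,1$ are in A, agent $3$ is in B, and agent $2$ is in C. Each room also holds two *hosts*, who never move. The coalitions are the rooms, and the last column of the table tracks the moves.

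Run the twelve steps **backwards**, repeatedly. In each period, every guest joins every other guest once and enters every room once. So each valuation for a guest rises by exactly $1$ per period, and valuations for hosts never change.

Write $(j,R)$ for being with guest $j$ in room $R$, and write $*$ for either B or C. The three reversed moves of guest $i$ are the three arrows in

$$(i+3,\mathrm A)\to(i+2,*)\to(i+3,*)\to(i+1,\mathrm A).\tag{1}$$

Choose the initial valuations as follows.

- For guests, $u_i(i+1)=12$, $u_i(i+2)=4$ and $u_i(i+3)=6$.
- Guests value one host $z$ of room A at $-4$, and all other hosts at $0$.
- Hosts value guests at $2$ and hosts at $0$.

The initial sums along (1) are $2,4,6,8$. After $k$ complete periods, and throughout the next, each sum exceeds its initial value by $k$ or $k+1$. Thus every move strictly raises the mover's sum and is IR. She has three companions before and after moving, so the same holds for her mean.

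All valuations for guests are positive, so in the ASHG everyone accepts the mover. In the MFHG, an agent accepts if she values the mover at least as highly as the mean of her present companions. For the resident guest, this mean is at most $0$. For a host it is at most $(3+k)/2$, while she values the mover at $2+k$ or more.

So we have an infinite IR IS execution on ten agents, in both classes. In the ASHG, the five hosts other than $z$ can be deleted. This proves the entries marked (5) and (10). ∎

*Remark.* Negate these valuations and run the steps forwards under resent. The same estimates give CNS cycles in both classes. Thus cycling under resent does not depend on the near ties in Section 2.

## 4. The remaining modified fractional cases

### 4.1 A common construction

The agents are $\mathbb Z_5\times\mathbb Z_m$. The first coordinate is the agent's *type*. Agent $x$ *sees $y$ at offset* $d\in\mathbb Z_5$ if $\operatorname{type}(y)-\operatorname{type}(x)=d$.

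Given shifts $\delta_s\in\mathbb Z_m$ for $s\in\mathbb Z$, define

$$P_s(a)=\{(s,a),(s-2,a+\delta_s)\},\qquad T_s(a)=\{(s,a)\}\cup P_{s-2}(a+\delta_s).$$

The execution proceeds in stages $s=0,1,2,\dots$. Before stage $s$, the partition consists of the triples $T_{s-1}(a)$ and the pairs $P_{s-2}(a)$, for $a\in\mathbb Z_m$. The triples cover types $s-1$, $s-3$ and $s-5\equiv s$. The pairs cover the other two types.

In stage $s$, each agent $x=(s,a)$ takes a *turn*. The order is $a=0,\dots,m-1$ for even $s$, and the reverse for odd $s$. In her turn, $x$ leaves her *origin*

$$\{(s+2,\ a-\delta_{s-3}),\ (s+4,\ a-\delta_{s-3}-\delta_{s-1})\},\tag{2}$$

which is the rest of her triple. She ends the turn by joining her *target*

$$P_{s-2}(a+\delta_s)=\{(s+3,\ a+\delta_s),\ (s+1,\ a+\delta_s+\delta_{s-2})\}.\tag{3}$$

The origins are exactly the pairs $P_{s-1}(\cdot)$. So the stage ends in the partition required for stage $s+1$.

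Between origin and target, $x$ makes detours through a prescribed set of other pairs. She visits them in increasing order of utility. Her own valuations stay fixed during her turn, and the order of the visits does not affect anyone's valuations at its end.

If $x$ sees $y$ at offset $d\ne0$, we write

$$u_x(y)=Mb_d+w_x(y).$$

Here $b_1,\dots,b_4$ are constants, $M$ is a large integer, and $w$ absorbs all updates. The initial $w$ will not depend on $M$. Agents of equal type never meet.

Call the schedule *balanced* if, in each successive block of some fixed number of stages, all valuations between different types change by the same amount. The differences $w_x(y)-w_x(y')$ are then bounded over all time, independently of $M$. For large $M$ this gives:

> **(★)** A comparison between two of an agent's valuations, or between two sums of two valuations, is decided by the corresponding values of $b$ whenever these differ.

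A mover always has two companions before and after her move, so she just compares sums.

### 4.2 Resent: IS, CS and SCS

Take $m=3$, $\delta_s=s \bmod 3$ and $(b_1,b_2,b_3,b_4)=(4,1,0,2)$. In her turn, $x$ makes detours through the targets of all agents who come after her in that stage. These targets are still pairs.

**Balance.** The pattern of who leaves whom has a period of 30 stages. Fix $x$ and number her turns $k=0,1,\dots$. Let $\{Y_k,Z_k\}$ be her target in turn $k$, with $Y_k$ at offset 3 and $Z_k$ at offset 1.

By (3), the second coordinates of $Y_k$ and $Z_k$ advance by $5$ and $10$ per turn. So each depends only on $k\bmod 3$ and runs through all three agents of its type.

Agents at offsets 1 and 3 leave $x$ only when she belongs to their origin. Specifically, $Z_k$ leaves her one stage after turn $k$, and $Y_k$ three stages after. Each of these six agents therefore leaves $x$ twice per period.

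Conversely, $x$ leaves these agents only on detours. Turns $k$ and $k+3$ have the same target pairs and opposite orders. Over these two turns, $x$ visits each of the two pairs other than her own target exactly once. Each of the six agents lies outside her target for two of the three residues of $k$. So $x$ leaves each of them twice per period.

Of any two agents of different types, one sees the other at offset 1 or 3. Hence the schedule is balanced.

**The mover gains.** The updates before $x$'s turn $0$ are determined by the schedule. We can therefore choose the initial $w$ so that, at that turn,

$$w_x(Y_j)=-j/10,\qquad w_x(Z_j)=-3j/10\qquad(j=0,1,2).$$

Set all other initial values of $w$ to $0$.

By turn $k$, both displayed values have dropped by the number of $k'\in\{0,\dots,k-1\}$ with $k'\equiv j\pmod 3$. Thus $Y_k$ and $Z_k$ are $x$'s strict favourites within their types, and her own target is the best of the three targets. The three sums are distinct, because the numbers $(j+3j')/10$ with $j,j'\in\{0,1,2\}$ are distinct modulo $1$.

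So every move of her turn after the first is strictly improving. The first is strictly improving by (★), since $b_2+b_4=3<4=b_1+b_3$.

**Both joined agents gain.** Consider any pair that $x$ joins. Its member at offset 3 sees $x$ at offset 2 and her partner at offset 3, and $b_2>b_3$. Its other member sees $x$ at offset 4 and her partner at offset 2, and $b_4>b_2$. By (★), both means strictly rise.

Every move is therefore an IS deviation. It is also a CS deviation, and hence an SCS deviation, by the resulting triple, with the same resent update. This proves the entries marked (15). ∎

### 4.3 Appreciation: CNS

Take $m=9$, $\delta_s=\lfloor s/315\rfloor\bmod 9$ and $(b_1,b_2,b_3,b_4)=(3,5,4,1)$. *Epoch* $k$ consists of stages $315k,\dots,315k+314$. In it, each agent has turns numbered $1,\dots,63$.

Fix $x=(\tau,a)$ and put

$$Y_j=(\tau+2,\ a-j),\qquad Z_j=(\tau+4,\ a-2j),$$

with indices modulo $9$. By (2), her origin in turns $2,\dots,63$ of epoch $k$ is $\{Y_k,Z_k\}$. In the same stages, for $e\in\{1,\dots,8\}$, the origin of $(\tau,a-e)$ is

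$$\{Y_{k+e},Z_{k+e'}\},\qquad\text{where } e'\in\{1,\dots,8\},\quad 2e'\equiv e\pmod 9.\tag{4}$$

Let $E=\{1,3,4,5,6,7,8\}$. The corresponding values of $e'$ are $5,6,2,7,3,8,4$, so $e+e'\ge6$ for all $e\in E$.

Detours occur only in turns $2,\dots,19$ of each epoch. In such a turn, $x$ visits the pair (4) for every $e\in E$ such that $(\tau,a-e)$ has already had her turn in that stage.

**Balance.** Agents at offsets 2 and 4 join $x$ only when she belongs to their target. By (3), in epoch $k$ she is joined 63 times by $Y_k$ and 63 times by $Z_k$, with one possible exception. If type $\tau+4$ moves in one of the first two stages of the epoch, that one join is by $Z_{k+4}$ instead of $Z_k$. Whether this happens depends only on $\tau$. Over nine epochs, each $Y_j$ and each $Z_j$ therefore joins $x$ exactly 63 times.

Conversely, $x$ joins these agents only on detours. The order reverses from one of her turns to the next. So in each epoch she visits the pair (4) exactly nine times for each $e\in E$. Over nine epochs she joins each $Y_j$ and each $Z_j$ exactly $9|E|=63$ times.

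Of any two agents of different types, one sees the other at offset 2 or 4. Hence the schedule is balanced.

**The mover gains.** Initially let

$$w_x(Y_j)=7j+j/10,\qquad w_x(Z_j)=7j\qquad(j=0,\dots,8),$$

and let all other values of $w$ be $0$. Since $63=7\cdot9$, the counts above show that at the start of epoch $k$, for $0\le e\le8$,

$$w_x(Y_{k+e})=7(k+e)+\frac{(k+e)\bmod 9}{10},\qquad |w_x(Z_{k+e})-7(k+e)|\le1.$$

The error of $1$ accounts for the exceptional joins.

By her turn 19, $x$ has been joined at most 19 times by each of these two types during the epoch. So in a turn with detours, the $w$-sum of her origin is at most

$$14k+0.8+1+38<14k+40.$$

The $w$-sum of each detour pair is at least

$$14k+7(e+e')-1\ge14k+41.$$

The detour pairs have distinct sums, since the sums have distinct fractional parts. Thus every move to a detour pair is strictly improving. The move to the target is strictly improving by (★), since $b_2+b_4=6<7=b_1+b_3$.

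**Both abandoned agents gain.** Consider any pair that $x$ leaves. Its member at offset 2 sees $x$ at offset 3 and her partner at offset 2, and $b_3<b_2$. Its other member sees $x$ at offset 1 and her partner at offset 3, and $b_1<b_3$. By (★), both means strictly rise.

All valuations between different types are positive, so every move is an IR CNS deviation. This proves the entry marked (45) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**(a)** Suppose there is an infinite sequence of IR joint deviations, and pass to a recurrent tail. If $j$ ever leaves $i$ in this tail, then $u_i(j)\to-\infty$. By enemy domination, only finitely many IR steps can put a deviating $i$ together with $j$. Every step recurs, so none does. In other words:

> **(†)** A deviator is never left, anywhere in the tail, by a member of her new coalition.

In particular, every coalition that $i$ enters as a deviator has constant utility for her throughout the tail.

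Let $i$ enter $C$ as a deviator, and let $C'$ be her coalition just before she next deviates. By (†), $C\subseteq C'$. Suppose there is some $y\in C'\setminus C$. Then $y$ joined $i$ as a deviator, so $i$ never leaves $y$. Hence $y$ belongs to $i$'s new coalition after $i$'s next deviation, and by (†), $y$ never leaves $i$.

Two agents can be separated only if one leaves the other. So $i$ and $y$ stay together forever, although the step that united them recurs. This contradiction shows that $C'=C$.

Consequently, the utilities of the coalitions that $i$ successively enters as a deviator form a nondecreasing sequence in a finite set. Each agent thus strictly gains as a deviator only finitely often. But some deviator strictly gains in every step, a contradiction.

**(b)** Choose $B$ larger than the sum of all positive initial valuations. The *truncated state* consists of the partition and the numbers $\max\{u_i(j),-B\}$. Valuations only fall, in unit steps, so only a finite number $R$ of truncated states can arise.

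A coalition containing an agent whom $i$ values at $-B$ or less has negative utility for $i$. The truncated state therefore determines whether a given step is an IR joint deviation. It also determines the truncated state after that step.

A sequence of IR deviations cannot repeat a truncated state. Otherwise the intervening steps could be repeated forever, contradicting (a), since sums and means satisfy enemy domination. So from any reachable state, every such sequence has fewer than $R$ steps.

As observed in [1], whenever a deviation of one of the five kinds exists, an IR one exists too. Indeed, if some deviator would end with negative utility, then her present utility is negative, and she can become a singleton instead. For CNS this needs the same consent as the original move.

From every reachable state, the process therefore stops within $R$ steps with probability at least $p^R$. Its expected length is at most $Rp^{-R}$. ∎

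## 6. Proof of Theorem 3

### (a) Enemy monotonicity cannot be dropped

For integers $k\ge0$, let $B_k=\{k,k+1,k+3\}$. Two distinct numbers lie together in at most one $B_k$. For finite $V\subset\mathbb Q$, define

$$h(V)=\begin{cases}1&\text{if }|V|\le1,\\ k/(k+1)&\text{if }|V|\ge2\text{ and }V\subseteq B_k,\\ -1&\text{otherwise.}\end{cases}$$

Removing elements from $V$ never lowers $h(V)$.

The agents are $x_0,x_1$ and the elements of $\mathbb Z_7$. The latter have constant utility. For $r\in\{0,1\}$, let

$$A_{x_r}(C,u)=h\big(\{-7u(y):y\in C\setminus\{x_r\}\}\big).$$

All agents satisfy aversion to enemies.

Let $S_t=\{t,t+1,t+3\}\subset\mathbb Z_7$. Start from $\{x_0,2,3,5\},\{x_1,1,4\},\{0\},\{6\}$. At times $t=3,4,\dots$, the group $\{x_{t\bmod2}\}\cup S_t$ deviates.

For $x_r$, give agent $2j+r+1$ the *label* $j$, read modulo $7$. Her initial valuation for label $j$ is $-j/7$, for $j=1,\dots,7$.

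If $t=2k+r$, then $S_t$ has labels $k,k+1,k+3$. Since $S_t\cap S_{t+1}=\{t+1\}$, exactly label $k$ leaves $x_r$ at time $t+1$. By induction, when $x_r$ deviates at time $2k+r$, she values label $j$ at $-j/7$ for $k\le j\le k+6$.

At that time she exchanges the labels $\{k,k+2\}\subset B_{k-1}$ for $B_k$. Her utility rises from $(k-1)/k$ to $k/(k+1)$. The other deviators are indifferent, so every step is an SCS deviation. ∎

### (b) Deviator-resent

Take agents $i\in\mathbb Z_5$ and a host $h_i$ for each. Hosts value everyone at $1$. Agent $i$ has

$$u_i(h_i)=-3,\qquad u_i(i+1)=u_i(i+2)=6,$$

and values all others at $0$.

Let $(x_t)$ repeat the sequence $0,1,3,4,1,2,4,0,2,3$. In each period it traverses every arc $i\to i+1$ and every arc $i\to i+2$ exactly once.

State $t$ consists of $\{h_{x_t},x_t,x_{t+1}\}$, the singleton $\{h_{x_{t+1}}\}$, and the pairs $\{h_i,i\}$ for the other three $i$. The deviation of $\{h_{x_{t+1}},x_{t+1},x_{t+2}\}$ produces state $t+1$. The deviating host leaves nobody, and her utility rises from $0$ to $2$.

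In each period, agent $i$ leaves $h_i$ twice. For each $j\in\{i-1,i-2\}$, she leaves $j$ and $h_j$ once. She leaves nobody else. After $k$ complete periods, and throughout the next, her utility plus $2k$ therefore lies in

- $[-5,-3]$ for $\{h_i,i\}$;
- $[-2,0]$ for $\{h_j,j,i\}$ with $j\in\{i-1,i-2\}$;
- $[1,3]$ for $\{h_i,i,j\}$ with $j\in\{i+1,i+2\}$.

Agent $x_{t+2}$ moves from the first kind of coalition to the second, and $x_{t+1}$ from the second to the third. Every step is thus a CS deviation. ∎

### (c) Resent and appreciation together

Take agents $i\in\mathbb Z_4$ and hosts $h_0,h_1$, indexed modulo $2$. Hosts value everyone at $10$. Let

$$u_i(i+1)=10,\qquad u_i(i-1)=60,\qquad u_i(h_i)=50,\qquad u_i(h_{i+1})=-20.$$

The valuation $u_i(i+2)$ is irrelevant. State $t$ is

$$\{t,t+1,h_t\},\quad\{t+2\},\quad\{t+3,h_{t+1}\}.$$

First $\{t+2,t+3\}$ deviates, and then $\{t+1,t+2,h_{t+1}\}$ deviates. This produces state $t+1$. Under the initial valuations, the deviators' utilities change as follows.

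| Deviation | Agent | Sum | Mean |
|---|---|---|---|
| first | $t+2$ | 0 → 10 | 0 → 10 |
| first | $t+3$ | 50 → 60 | 50 → 60 |
| second | $t+2$ | 10 → 40 | 10 → 20 |
| second | $t+1$ | 40 → 60 | 20 → 30 |
| second | $h_{t+1}$ | 0 → 20 | 0 → 10 |

A period has eight deviations. In it, $i$ and $i+1$ deviate together twice, and each leaves the other once. Agent $i$ deviates with each host once, leaves each host once, and is never left by a host. So the four displayed valuations of $i$ each rise by exactly $1$ per period, while the hosts' valuations return to their initial values.

No deviator's number of companions decreases. This uniform drift therefore reduces none of the gains in the table.

Within a period, each valuation stays within $2$ of its value at the start of that period. This changes a gain by at most $4$, except for the sums in the second deviation, where it changes a gain by at most $8$. All gains in the table are at least $10$, and all new utilities stay positive. Every step is therefore an IR CS deviation in both classes. ∎

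One question from [1] is not settled here: whether appreciative agents in an ASHG always have *some* converging CS execution.

## References

[1] N. Boehmer, M. Bullinger and A. M. Kerkmann. Causes of stability in dynamic coalition formation. arXiv:2211.17169, 2022. Also in *Proc. AAAI*, 2023, and *ACM Transactions on Economics and Computation* 13(2), 2025.

[2] A. Bogomolnaia and M. O. Jackson. The stability of hedonic coalition structures. *Games and Economic Behavior* 38(2):201–230, 2002.

[3] M. Olsen. On defining and computing communities. *Proc. CATS*, 2012.

[4] F. Brandt, M. Bullinger and A. Wilczynski. Reaching individually stable coalition structures. arXiv:2211.09571, 2022.

[5] V. Zech and M. Bullinger. Deviation dynamics in cardinal hedonic games. arXiv:2511.11531, 2025.
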